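\documentclass[prd,amsmath,amssymb]{revtex4}
\begin{document}
\title{Three Chiral Generations from Polyhedral Extra Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study a single $6$-dimensional Weyl spinor on a compact surface with conical branes, around some of which the spinor changes sign. For any warped background of this kind obeying the null energy condition, six such twisted branes with the same local boundary condition give exactly three chiral zero modes and no mirror partners. Without twisted branes there is at most one massless vector-like pair. The simplest example is the flat surface of an octahedron, which needs no negative tension, bulk matter or bulk magnetic flux. For six identical branes at arbitrary positions on a flat surface, the massive fermions are exactly degenerate with the massive gravitons. No other number of identical twisted branes has this property, so the degeneracy singles out three generations.
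\end{abstract}
\maketitle


\section{Introduction}

The Standard Model does not explain why its chiral fermions come in three copies. In a theory with extra dimensions the copies can be different zero modes of one higher-dimensional field. The usual way to produce such modes is a magnetic flux \cite{RSS} or a vortex \cite{FLT}. Other proposals use two layers of warping \cite{GuoMa}, a modified dispersion relation \cite{KaplanSun} or a massive spinor in a region with boundaries \cite{rectangle}. Anomaly cancellation can restrict the number of generations already present in six dimensions \cite{DP}.

It is more economical to obtain the modes from the shape of the extra space \cite{Wetterich,Neronov}. Gogberashvili, Midodashvili and Singleton \cite{GMS} found three of them on an ``apple'', a sphere with two conical points of angle $2\pi b$, where $2<b\le4$. Their modes are $4$-dimensional Dirac spinors rather than chiral ones. Their background needs two branes of negative tension and specially chosen bulk sources. Negative tension was also found to be necessary for neutral zero modes in the axially symmetric conical backgrounds of \cite{SW,PRS}.

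In this paper we obtain three \emph{chiral} generations with positive tensions and an empty bulk. We keep one feature of \cite{GMS}: the angular quantum number of the spinor around a brane is an integer. We call such a brane twisted. We give up axial symmetry, which allows more than two branes. We then determine the massless spectrum for every conical background obeying the null energy condition, with arbitrary topology and warping. The number of generations is half the number of twisted branes, counted with signs, and does not depend on any continuous parameter. In flat backgrounds we also find that three is the only number of generations for which identical twisted branes give degenerate bosonic and fermionic Kaluza--Klein (KK) towers.

Several of our tools are known. The theory of Dirac operators on cones is due to \cite{cones}, and our formula (\ref{index}) is a case of that index theory. Two-valued spinors on a punctured sphere are analyzed in \cite{HMT}. For the spinor a twisted brane is equivalent to a thin tube with half a unit of flux. The counting is therefore related to that of Aharonov and Casher \cite{AC} and to the triplets of electronic zero modes in fullerenes \cite{fullerene}. The choice of a singular component at such a defect is familiar from monodromy defects \cite{monodromy}. To our knowledge the positive-tension model, the classification under the energy condition and the spectral characterization of three generations are new.


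\section{Backgrounds with positive-tension branes}

We use the signature $(+-----)$ and the Einstein equations
\begin{equation}
R_{AB}-\frac12 g_{AB}R=\frac{1}{M^4}\left(\Lambda g_{AB}+T_{AB}\right).
\end{equation}
The extra space $\Sigma$ is a closed, connected, oriented surface of genus $h$. In a local complex coordinate $z$, a metric with $4$-dimensional Poincar\'e symmetry has the form
\begin{equation}\label{metric}
ds^2=\phi^2\left(\eta_{\mu\nu}dx^\mu dx^\nu-\rho^2|dz|^2\right).
\end{equation}
The warp factor $\phi$ is positive and continuous on $\Sigma$. There are finitely many $3$-branes, at points $p_i$. In a coordinate centered at $p_i$, the function $\rho$ equals $|z|^{b_i-1}$ times a positive continuous function, with $b_i>0$. The cone angle is $2\pi b_i$ and the tension is
\begin{equation}
T_i=2\pi M^4(1-b_i).
\end{equation}
Both $\phi$ and $\rho$ are smooth except at branes of non-zero tension.

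For $\Lambda=0$ and no bulk matter there is the exact solution \cite{Sundrum}
\begin{equation}\label{flat}
\phi=1,\qquad \rho=\varepsilon\prod_i|z-z_i|^{b_i-1},\qquad \sum_i(1-b_i)=2 .
\end{equation}
It is flat away from the branes because $\ln\rho$ is harmonic there. The last condition makes $z=\infty$ a regular point. Our main example has six equal tensions $T_i=2\pi M^4/3$:
\begin{equation}\label{six}
b_i=\frac23,\qquad \rho=\varepsilon|Y(z)|^{-1/3},\qquad Y(z)=\prod_{i=1}^6(z-z_i).
\end{equation}
The distinct points $z_i$ are arbitrary. The choice $Y=z(z^4-1)$, with the sixth brane moved to infinity, gives the surface of the regular octahedron.

More generally, we say that a background (\ref{metric}) obeys the null energy condition if all $T_i\ge0$ and $T_{AB}k^Ak^B\ge0$ for every null vector $k^A$ in the bulk. We shall need the fact that in this case
\begin{equation}\label{genus}
h\le1 .
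\end{equation}
We derive it by a volume comparison of the kind used in \cite{Milnor}.

Consider a geodesic of the $2$-metric $\rho^2|dz|^2$, with arc length $s$. Let $K$ be the Gaussian curvature, put $A=\ln\phi$, and let a prime denote $d/ds$. For the null vector $k=\partial_t+\partial_s$, the conformal transformation law of the Ricci tensor gives
\begin{equation}\label{nec}
R_{AB}k^Ak^B=K-4\left(A''-A'^2\right)\ge0 .
\end{equation}
Let $J$ solve $J''+KJ=0$ with $J(0)=0$ and $J'(0)=1$. As long as $J>0$, define
\begin{equation}
y=\phi\,(s^3J)^{1/4},\qquad q=\frac14\left(\frac3s+\frac{J'}{J}\right).
\end{equation}
The Cauchy--Schwarz inequality gives $q'\le-q^2-K/4$. Since $y'/y=A'+q$, we find
\begin{equation}
\left(\frac{y'}{\phi^2}\right)'=\frac{y}{\phi^2}\left(A''-A'^2+q'+q^2\right)\le0 .
\end{equation}
At $s=0$ we have $y=0$ and $y'=\phi$. Hence $y\le s\,\phi_{\max}^2/\phi_{\min}$, and so $J\le Cs$ with $C=(\phi_{\max}/\phi_{\min})^8$.

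Now take a regular base point in the universal cover of $\Sigma$. A shortest path cannot pass through a cone of angle less than $2\pi$, because it could be shortened there. Every other regular point is therefore reached by a smooth shortest geodesic, along which $J>0$ before the endpoint. It follows that a ball of radius $R$ has area at most $\pi CR^2$. For $h\ge2$ the fundamental group grows exponentially, and so does this area \cite{Milnor}. This proves (\ref{genus}).


\section{Fermions near the branes}

We take the flat gamma matrices
\begin{equation}
\Gamma^\mu=\gamma^\mu\otimes\sigma_3,\qquad \Gamma^5=-i\,(1\otimes\sigma_1),\qquad \Gamma^6=-i\,(1\otimes\sigma_2),\qquad \Gamma_7=\gamma_5\otimes\sigma_3 .
\end{equation}
A mode of a massless, minimally coupled Weyl spinor with $\Gamma_7=-1$ can be written as
\begin{equation}\label{Psi}
\Psi=\phi^{-5/2}\rho^{-1/2}\begin{pmatrix} f(z,\bar z)\,\psi_L(x)\\ g(z,\bar z)\,\psi_R(x)\end{pmatrix},\qquad i\gamma^\mu\partial_\mu\psi_{L,R}=m\,\psi_{R,L}.
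\end{equation}
By the conformal covariance of the Dirac operator, the prefactor removes the spin connection. The Dirac equation becomes
\begin{equation}\label{dirac}
Df\equiv\frac2\rho\,\partial_{\bar z}f=mg,\qquad D^\dagger g\equiv-\frac2\rho\,\partial_zg=mf .
\end{equation}
Both $f$ and $c\equiv\bar g$ transform as coefficients of $(dz)^{1/2}$. The coefficient of the $4$-dimensional kinetic term gives the norm
\begin{equation}\label{norm}
\|f\|^2=\int d^2z\,\rho\,|f|^2 ,
\end{equation}
and similarly for $g$. Here $d^2z$ is the Euclidean area element.

There are two spin structures on a small circle around a brane. At an \emph{ordinary} brane $f$ and $g$ are single-valued functions of $z$. At a \emph{twisted} brane they change sign. The number of twisted branes must be even, and any even set of branes can be twisted. With $z=|z|e^{i\varphi}$ we expand
\begin{equation}\label{expansion}
f=z^{-1/2}\sum_l u_l\,e^{il\varphi}.
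\end{equation}
Then $l$ is a half-integer at an ordinary brane and an integer at a twisted one.

Both poles of the apple in \cite{GMS} are twisted. Its modes are $f=z^{l-1/2}$, with $|z|=\tan^{1/b}(\theta/2)$, and (\ref{norm}) gives
\begin{equation}
\|f\|^2=2\pi\varepsilon\int_0^\pi \frac{d\theta}{\phi(\theta)}\,\tan^{2l/b}(\theta/2).
\end{equation}
The factor $1/\phi$ comes from the inverse sechsbein \cite{Wetterich,SW} and is absent from the norm used in \cite{GMS}. For the warp factor $\phi=\cos^2(\theta/2)$ chosen there, the integral is proportional to $\int_0^\infty t^{2l/b}dt$ and diverges for every $l$. The three modes are normalizable for the warp factors of the same family that stay positive, and we compare with those.

Normalizability alone does not define the theory, since probability must not flow into the branes. To find the boundary conditions we recall two definitions. The \emph{maximal domain} of $D$ consists of all $f$ for which $f$ and $Df$, computed away from the branes, have finite norm. The \emph{minimal domain} is the closure, in the norm $\|f\|+\|Df\|$, of the smooth fields that vanish near the branes.

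We use the following result \cite{cones}. Suppose that near each tip a first-order elliptic operator separates into radial operators $d/dr-\kappa/r$ on $L^2(dr)$, where $\kappa$ runs over the eigenvalues of a self-adjoint elliptic operator on the circle. Then the maximal domain is the direct sum of the minimal domain and the span of the functions $r^\kappa$ with $|\kappa|<1/2$, cut off away from the tip. The maximal domain is compactly embedded in $L^2$.

Multiplying $\rho$ by a factor bounded above and below does not change either domain. We may therefore set $\rho=|z|^{b-1}$ near a brane. With $r=|z|^b/b$, the operator $D$ acts on $u_l$ as $d/dr-l/(br)$. Modulo the minimal domain we thus have, near $p_i$,
\begin{equation}\label{data}
f\simeq\sum_{|l|<b_i/2}f_{i,l}\,z^{l-1/2},\qquad c\simeq\sum_{|l|<b_i/2}c_{i,l}\,z^{l-1/2}.
\end{equation}
Let $V_i$ be the space of these coefficients and $n_i$ its dimension. Put $V=\bigoplus_i V_i$ and $n=\sum_i n_i$. Stokes' theorem gives
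\begin{equation}\label{green}
\langle g,Df\rangle-\langle D^\dagger g,f\rangle=2\int d^2z\,\partial_{\bar z}(cf)=-2\pi B(f,c),\qquad B(f,c)=\sum_{i,l}f_{i,l}\,c_{i,-l}.
\end{equation}
The bilinear form $B$ is symmetric and non-degenerate.

By a boundary condition we mean a set of complex-linear constraints, without $x$-derivatives, on the singular coefficients of $\Psi$. Complex linearity expresses conservation of fermion number. We require the constraints to be Lorentz invariant, to remove the surface term (\ref{green}), and to leave a maximal space of data with this property.

The spinors $\psi_L$ and $\psi_R$ belong to inequivalent Lorentz representations, so the constraints cannot mix them. They restrict the coefficients of $f$ to a subspace $W\subset V$ and those of $c$ to a subspace $W'$. The surface term vanishes when $B(W,W')=0$, and maximality gives
\begin{equation}\label{bc}
W'=W^\perp ,
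\end{equation}
where the complement is taken with respect to $B$. With these domains $D$ and $D^\dagger$ are adjoint to each other. The masses are then real and, by the compact embedding, discrete. A boundary condition is \emph{local} if it does not connect different branes, that is, if $W=\bigoplus_i W_i$ with $W_i\subset V_i$.


\section{Chiral generations}

Let $N_L$ and $N_R$ be the numbers of left- and right-handed zero modes. By (\ref{dirac}) they count holomorphic $f$ with coefficients in $W$ and holomorphic $c$ with coefficients in $W^\perp$.

A holomorphic spinor is normalizable exactly when its order at each $p_i$ is at least $-n_i/2$. Such spinors are the sections of a line bundle ${\cal L}$ with ${\cal L}^2={\cal K}(\sum_i n_ip_i)$, where ${\cal K}$ is the canonical bundle. Its degree is $h-1+n/2$. The sections whose coefficients (\ref{data}) all vanish are those of ${\cal L}(-\sum_i n_ip_i)={\cal K}{\cal L}^{-1}$. Let $N_0$ be the number of these.

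By the Riemann--Roch theorem ${\cal L}$ has $N_0+n/2$ sections. Their coefficients therefore span a subspace $Z\subset V$ of dimension $n/2$. For two sections, $B(f,c)$ is the sum of the residues of the meromorphic differential $fc\,dz$, which is zero. Hence $Z=Z^\perp$, and
\begin{equation}
N_L=N_0+\dim(Z\cap W),\qquad N_R=N_0+\dim(Z\cap W^\perp)=N_0+n-\dim(Z+W).
\end{equation}
Subtracting, we obtain the net number of generations
\begin{equation}\label{index}
N\equiv N_L-N_R=\dim W-\frac n2 .
\end{equation}

This formula holds for tensions of either sign. For an apple with $2<b\le4$ we have $n_i=3$ at both poles. The net chirality can then take any value from $-3$ to $3$, and there are continuous families of local boundary conditions.

Non-negative tensions, $b_i\le1$, leave much less freedom. At an ordinary brane no half-integer satisfies $|l|<b_i/2$, so there is nothing to choose. At a twisted brane only $l=0$ is allowed, whatever the tension. There are then exactly two local conditions, which we label by a sign:
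\begin{equation}\label{signs}
s_i=+1:\quad c_{i,0}=0,\qquad\qquad s_i=-1:\quad f_{i,0}=0 .
\end{equation}
Neither treats the two chiralities alike. If $n_\pm$ twisted branes have sign $\pm1$, then $\dim W=n_+$, and (\ref{index}) becomes
\begin{equation}\label{N}
N=\frac{n_+-n_-}{2}.
\end{equation}

It remains to exclude additional vector-like pairs. The right-handed zero modes have order at least $s_i/2$ at the twisted branes and are regular elsewhere. They are the sections of a line bundle of degree $h-1-N$. By (\ref{genus}) this degree is negative if $N>0$, so there are no such modes. If $N=0$ the degree is at most zero, and there is at most one. The case $N<0$ follows by exchanging $f$ and $c$. We have proved the following.

\medskip
\noindent\emph{Consider a background (\ref{metric}) obeying the null energy condition, with local boundary conditions. If $n_+\ne n_-$, a $6$-dimensional Weyl spinor has exactly $|n_+-n_-|/2$ zero modes, all of the same chirality. If $n_+=n_-$, and in particular if there are no twisted branes, it has at most one massless vector-like pair. Three generations therefore require at least six twisted branes. Six twisted branes of the same sign always give exactly three.}
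\medskip

On the sphere with six branes of sign $+1$ the modes are explicit. Regularity at infinity requires $f=O(1/z)$, so
\begin{equation}\label{modes}
\Psi_a\propto\frac{z^a}{\phi^{5/2}\sqrt{\rho\,Y(z)}}\begin{pmatrix}\psi_{L,a}(x)\\0\end{pmatrix},\qquad a=0,1,2 .
\end{equation}
Near each brane they behave as $r^{-1/2}$, like the least singular mode of \cite{GMS}. The formula is valid for any positions and non-negative tensions, and in particular for the empty background (\ref{six}).

The conditions (\ref{signs}) refer only to the eigenvalue of $\sigma_3$. Imposed on a spinor with $\Gamma_7=+1$, they give three right-handed modes with the same profiles. One $6$-dimensional generation, with doublets and singlets of opposite $\Gamma_7$, thus yields three generations with the chiralities of the Standard Model.


\section{Massive modes and the number three}

We now find the massive spectrum on the surface (\ref{six}), with all six branes twisted and of sign $+1$. The field $g$ then lies in the minimal domain, and the squared masses are the eigenvalues of $DD^\dagger$.

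Introduce a local flat coordinate $w$ by $dw=\varepsilon Y^{-1/3}dz$. In this coordinate the right-handed component is $\hat g=g\,(d\bar z/d\bar w)^{1/2}\propto g\,\bar Y^{1/6}$, and $D^\dagger=-2\partial_w$. After one circuit around a brane,
\begin{equation}\label{holonomy}
dw\to e^{-2\pi i/3}\,dw,\qquad \hat g\to-e^{-i\pi/3}\,\hat g=e^{2\pi i/3}\,\hat g .
\end{equation}
The minus sign is the twist. These circuits generate all loops, so $\hat g\,dw$ is a single-valued $1$-form. In other words, $\hat g$ has the same monodromy as the gradient of a scalar.

Define the operator $Pu=2\partial_wu$ on scalars. Its formal adjoint is $P^\dagger\hat g=-2\partial_{\bar w}\hat g$. For fields vanishing near the branes, integration by parts gives
\begin{equation}\label{forms}
\|D^\dagger g\|^2=4\int d^2w\,|\partial_w\hat g|^2=4\int d^2w\,|\partial_{\bar w}\hat g|^2=\|P^\dagger\hat g\|^2,\qquad \|Pu\|^2=\int d^2w\,|\nabla u|^2 .
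\end{equation}
No terms arise from the cuts, since $\hat g^*d\hat g$ is single-valued. By continuity these identities extend to the minimal domains. The first shows that $DD^\dagger=P_{\max}P^\dagger_{\min}$, where the subscripts indicate the domains. This operator has the same non-zero eigenvalues, with the same multiplicities, as $P^\dagger_{\min}P_{\max}$.

To identify the last operator, write $u=r^{-1/2}v(r)e^{ik\varphi}$ near a brane, with integer $k$. Then $P$ acts on $v$ as $d/dr-\kappa/r$, where
\begin{equation}
\kappa=\frac12-\frac{3k}{2}.
\end{equation}
None of these values has $|\kappa|<1/2$, so $P_{\max}=P_{\min}$. By the second identity in (\ref{forms}), $P^\dagger_{\min}P_{\max}$ is the scalar Laplacian $-\Delta$ with the usual finite-energy (Friedrichs) condition at the branes. Its eigenvalues are also the squared masses of the spin-$2$ KK modes \cite{BE}. We conclude:

\medskip
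\noindent\emph{For every position of the six branes in (\ref{six}), the massive fermions have exactly the same masses and multiplicities as the massive gravitons.}
\medskip

This gives an explicit gap above the three generations. The surface has non-negative curvature in the sense of Alexandrov. On a compact space of this kind with diameter $d$, the first non-zero eigenvalue of $-\Delta$ is at least $\pi^2/d^2$ \cite{QZZ}. Every fermion other than (\ref{modes}) therefore has
\begin{equation}\label{gap}
m\ge\frac{\pi}{d}.
\end{equation}

We next ask which other brane configurations allow this degeneracy. Take any solution (\ref{flat}) with $b_i\le1$. Let it contain $2N$ twisted branes of sign $+1$ and any number of ordinary branes.

As in (\ref{forms}), $DD^\dagger$ is the Friedrichs Laplacian of a flat line bundle. Near a brane its radial equations are Bessel equations of order
\begin{equation}
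\nu=\left|\frac lb+\frac12\right|=\frac{|k+\alpha|}{b},\qquad k\in\mathbb Z .
\end{equation}
Here $\alpha=b/2$ at a twisted brane and $\alpha=(1+b)/2$ at an ordinary one. The scalar Laplacian corresponds to $\alpha=0$. As $t\to0$, the heat trace of such an operator on a flat surface of area ${\cal A}$ is \cite{heat}
\begin{equation}\label{heat}
\frac{\cal A}{4\pi t}+\sum_iC(b_i,\alpha_i)+o(1),\qquad C(b,\alpha)=\frac{1-b^2}{12b}-\frac{\alpha(1-\alpha)}{2b}.
\end{equation}
The constant can be checked from the heat kernel of the cone, which gives $C=\frac12\int_0^\infty dx\,[e^{-x}\sum_kI_\nu(x)-b]$ with $x=r^2/2t$. Insert the factor $e^{-x(\cosh\tau-1)}$ and use $\int_0^\infty e^{-x\cosh\tau}I_\nu(x)\,dx=e^{-\nu\tau}/\sinh\tau$. The result is
\begin{equation}
C=\frac12\lim_{\tau\to0}\left[\frac{\cosh[(1-2\alpha)\tau/2b]}{\sinh(\tau/2b)\,\sinh\tau}-\frac{b}{\cosh\tau-1}\right],
\end{equation}
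which equals the value in (\ref{heat}).

Let $\Theta(t)$ be the sum of $e^{-tm^2}$ over the massive fermions minus the same sum over the massive gravitons, each particle being counted once. The operator $DD^\dagger$ has no zero mode, while $-\Delta$ has one. Therefore
\begin{equation}
\Theta(0^+)=1-\sum_{\rm twisted}\frac{2-b_i}{8}-\sum_{\rm ordinary}\frac{1-b_j^2}{8b_j}.
\end{equation}
The condition on the tensions in (\ref{flat}) gives
\begin{equation}
\sum_{\rm twisted}(2-b_i)=2N+2-\sum_{\rm ordinary}(1-b_j).
\end{equation}
We arrive at the sum rule
\begin{equation}\label{sumrule}
\Theta(0^+)=\frac{3-N}{4}-\frac18\sum_{\rm ordinary}\left(\frac1{b_j}-1\right).
\end{equation}
Degeneracy of the towers means that $\Theta$ vanishes identically, and every term of the last sum is non-negative. Together with the previous result this proves the following.

\medskip
\noindent\emph{In a background (\ref{flat}) with non-negative tensions and twisted branes of one sign, degeneracy of the massive fermions and gravitons implies $|N|\le3$. If all branes are twisted, it implies $|N|=3$. For identical twisted branes the towers are degenerate if and only if there are three generations.}
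\medskip

The degeneracy has a consequence for the Casimir energy. At each massive level a $6$-dimensional Weyl spinor has four states, and a massless, minimally coupled real scalar has one. With four such scalars per spinor, the massive contributions to the one-loop vacuum energy cancel level by level, for every size and shape of (\ref{six}). This cancellation does not rely on a covariantly constant spinor, which (\ref{holonomy}) forbids.


\section{Higgs coupling, masses and mixings}

On the surface (\ref{six}), the flat component of the zero mode $z^a/\sqrt Y$ is proportional to $z^aY^{-1/3}$. Up to a constant this is the $w$-component of the vector field $z^a\partial_z$. The three generations thus correspond to the three holomorphic vector fields on the sphere, with their natural norm.

On the regular octahedron these fields form an irreducible triplet of the rotation group $S_4$. By Schur's lemma their norm is proportional to the $SU(2)$-invariant one. An orthonormal basis is therefore
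\begin{equation}
(f_0,f_1,f_2)=\frac{\cal N}{\sqrt{z(z^4-1)}}\left(1,\ \sqrt2\,z,\ z^2\right),
\end{equation}
with a common constant ${\cal N}$.

A Yukawa coupling $\lambda H\bar\Psi\Psi'$ between spinors of opposite $\Gamma_7$ gives, to first order in $\lambda$, the mass matrix
\begin{equation}
{\cal M}_{ab}=\lambda\int d^2z\,\rho\,H\,\bar f_af_b .
\end{equation}
We follow the idea of \cite{FLT} and concentrate the Higgs field near one brane. Let $\lambda>0$ and $H=H_0(z/\delta)$, where $H_0$ is continuous, non-negative, compactly supported and not identically zero. Rescaling $z=\delta\zeta$ gives
\begin{equation}
{\cal M}\propto\delta^{2/3}\,E\left[G+O(\delta^4)\right]E,\qquad E={\rm diag}(1,\sqrt2\,\delta,\delta^2),\qquad G_{ab}=\int d^2\zeta\,\frac{H_0(\zeta)\,\bar\zeta^a\zeta^b}{|\zeta|^{4/3}} .
\end{equation}
The matrix $G$ is the Gram matrix of three independent functions, so it is positive definite. For small $\delta$ the matrix $\delta^{-2/3}{\cal M}$ then lies between two fixed positive multiples of $E^2$. By the min-max principle the masses are in the ratio
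\begin{equation}\label{hierarchy}
1:\delta^2:\delta^4
\end{equation}
up to factors bounded above and below.

Let $x$ be the unit eigenvector whose eigenvalue has relative size $\delta^{2b}$. The same bounds, applied to ${\cal M}$ and ${\cal M}^{-1}$, give $\sum_a\delta^{\pm2a}|x_a|^2=O(\delta^{\pm2b})$. Hence $x_a=O(\delta^{|a-b|})$. If the up and down quarks couple to two different profiles of this type, then
\begin{equation}
V_{us},\ V_{cb}=O(\delta),\qquad V_{ub}=O(\delta^2).
\end{equation}
For $\delta\approx0.15$ the ratios (\ref{hierarchy}) have the orders of magnitude of $m_b:m_s:m_d$. In \cite{GMS} the smallest of these masses required a cancellation to about two parts in a thousand. No cancellation is needed here, although the Higgs profile is an input and we have not attempted a fit.


\section{Summary and Conclusions}

A single $6$-dimensional Weyl spinor gives three chiral generations, without mirror partners, in a flat and empty bulk containing six identical twisted branes of positive tension. The count is unchanged by any deformation of the positions, tensions or warp factor that respects the null energy condition. Under that condition, and with local boundary conditions, three generations cannot be obtained with fewer twisted branes. In the flat model the massive fermions are degenerate with the massive gravitons and obey the bound (\ref{gap}). The sum rule (\ref{sumrule}) shows that among identical twisted branes this degeneracy occurs only for three generations.

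Some questions remain open. The number six is an input unless one demands the degeneracy, and we have not given a dynamical reason to demand it. The twist, here as in \cite{GMS}, is a property of the brane core and cannot come from a smooth cap with gravity alone. Defects of this type are expected if the cobordism conjecture holds \cite{MV}. The total tension in (\ref{flat}) is tuned to make the $4$-dimensional space flat, and the size and shape of the surface are not stabilized. Finally, a complete model with bulk gauge fields must also cancel its $6$-dimensional anomalies, which we have not studied.


\end{document}
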